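# Surface critical exponents of a two-dimensional Ising model with strong bond disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using duality and an exact sum rule, we study the free surface of the square-lattice Ising ferromagnet with independent couplings of density proportional to $(\sinh 2J)^{-1/2}$. The averaged surface magnetization is proved to vanish as $t^{1/2}$, up to bounded powers of $\ln t$. Hence $\beta_1=1/2$ for a model with fixed, strong disorder. For the averaged critical surface correlations we obtain $\eta_\parallel=1$. A one-sided bound on the critical surface magnetization holds for every self-dual distribution of the couplings.

## 1. Introduction

Bond disorder is a marginal perturbation of the planar Ising model, so the Harris criterion [1] does not decide whether the critical exponents survive. Replica field theory predicts that they do, up to powers of logarithms [2]. Numerically, such logarithms are hard to distinguish from exponents that depend on the dilution, and the latter reading has also been defended [3].

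At a free surface of the perfect model, the magnetization and the critical correlations obey [4]

$$m_1\sim t^{1/2},\qquad G_s(l)\sim l^{-1},\tag{1}$$

where $t$ is the reduced temperature. Thus $\beta_1=1/2$ and $\eta_\parallel=1$. For couplings taking two values, Iglói, Lajkó, Selke and Szalma [5] estimated $\beta_1=0.49\pm0.02$. Their effective $\eta_\parallel$ varied with the dilution. They conjectured $G_s(l)\sim l^{-1}(\ln l)^{1/2}$, but could not exclude non-universal exponents.

Rigorous work has addressed other quantities. Chayes and Shtengel [6] bounded bulk correlations from below by a power law at self-dual points without percolation. Mahfouf [7] proved conformal invariance for disorder that weakens with the system size. Recent preprints [8] establish SLE limits for interfaces at fixed weak disorder, and a conditional result on the fluctuations of bulk correlations. We know of no proof of the value of $\beta_1$ for independent bonds at fixed disorder strength.

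Here we give such a proof for one distribution. On the half-plane $\mathbb Z\times\{1,2,\dots\}$, with a free (10) surface, let the reduced couplings be $K_e=(1+t)J_e$. The $J_e>0$ are independent, with density

$$\rho(J)\propto(\sinh 2J)^{-1/2}.\tag{2}$$

The variable $\ln\sinh2J$ then has the even density $\rho_0(x)\propto(\cosh x)^{-1/2}$, so $t=0$ is self-dual. Arbitrarily weak and arbitrarily strong bonds both occur. A bar denotes the disorder average, and $c,C$ are positive constants that may change from line to line.

Let $m_1$ be the magnetization of a surface spin in the plus state. We prove that $m_1=0$ almost surely for $t\le0$, and that for small $t>0$

$$c\,t^{1/2}|\ln t|^{-6}\le\overline{m_1}\le\big(\overline{m_1^2}\big)^{1/2}\le C\,t^{1/2}|\ln t|^{5},\qquad \overline{m_1^2}\ge ct .\tag{3}$$

Let $G_s(l)$ be the averaged surface correlation at $t=0$, obtained as a limit of free boxes. For large $l$ and $R$ we prove

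$$G_s(l)\le C\,\frac{\ln^9l}{l},\qquad \frac{cR}{\ln^{9}R}\le\sum_{l=1}^R l\,G_s(l)\le CR\ln R .\tag{4}$$

Finally, let $M_L$ be the averaged surface magnetization of an infinite strip of $L\ge2$ rows, with plus spins beyond the last row. For **every** self-dual law of independent positive couplings, including that of [5] at any dilution,

$$M_L\ge c\,(L\ln L)^{-1/2}.\tag{5}$$

The law (2) was suggested by the integral form of the spinor $R$-matrix [9], taken formally at zero replicas. Our sum rule was suggested by the non-local currents of integrable models [10]. Neither connection is used in the proofs.

Section 2 contains the consequences of duality, including (5). In Section 3 we state the sum rule and deduce (4) and (3). The scope of the results is discussed in the Summary, and the sum rule is derived in the Appendix.

## 2. Duality

In this Section the couplings are independent, and $K$ has the same law as $K^*$, where $\sinh2K\sinh2K^*=1$. We use three standard inequalities [11].

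* **Griffiths.** Spin correlations increase with the couplings and with non-negative fields, and hence when spins are tied together or fixed to plus.
* **GHS.** The magnetization has non-positive second derivatives in non-negative fields. It is therefore subadditive in those fields.
* **Harris.** Two increasing functions of the couplings are positively correlated. An increasing and a decreasing function are negatively correlated.

### 2.1. Strips

Call a line of spins *wired* if they are tied together. Take a rectangle of $L$ rows whose left and right columns, at distance $L$, are separately wired. Let $\kappa$ be the correlation between these columns. The dual rectangle has the same shape and has correlation $\kappa^*=(1-\kappa)/(1+\kappa)$. Since $\kappa+\kappa^*\le1$, self-duality gives $\overline\kappa\le1/2$.

Wiring every $L$th column turns a free strip of $L$ rows into a chain of independent rectangles of this kind. For two spins at horizontal distance $d$, therefore,

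$$\overline{\langle ss'\rangle}\le2^{-\lfloor d/L\rfloor}.\tag{6}$$

The same bound holds for the magnetization at distance $d$ from a plus column.

Next put plus spins beyond row $L$. Let $m^{(L)}$ be the surface magnetization of the infinite strip, so that $M_L=\overline{m^{(L)}}$, and set $A_L=\overline{(m^{(L)})^2}$. Let $m^0$ and $m^+$ be the corresponding magnetizations when the strip is cut off by free or plus sides at distance at least $d$. By Griffiths, GHS and (6),

$$m^0\le m^{(L)}\le m^+,\qquad\overline{m^+-m^0}\le2^{1-\lfloor d/L\rfloor}.\tag{7}$$

Let $\Pi_r$ be the magnetization at $(0,1)$ in the box $|x|<r$, $1\le y\le r$, with plus spins on its three other sides. Then $\Pi_r$ decreases to $m_1$. For $L\le r$, (7) gives

$$\overline{\Pi_r^2}\le A_L+2^{2-\lfloor r/L\rfloor}.\tag{8}$$

### 2.2. Fermion field

Consider a rectangle of $n$ columns with free sides. We use the row-to-row transfer matrix [12], acting upwards. Let $\sigma_i$ measure spin $i$, let $\tau_i$ flip it, and put $P_i=\tau_1\cdots\tau_i$. The operators

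$$\gamma_{2i-1}=\sigma_iP_{i-1},\qquad\gamma_{2i}=\sigma_iP_i\tag{9}$$

anticommute, and $\gamma_p^2=\epsilon_p=(-1)^{p-1}$. Put $h_p=\gamma_p\gamma_{p+1}$, so that $h_{2i-1}=\tau_i$ and $h_{2i}=\sigma_i\sigma_{i+1}$.

Up to normalization, each bond contributes a factor $g_e=\exp(\theta h_p/2)$. For horizontal bonds $p$ is even and $\theta=2K$. For vertical bonds $p$ is odd and $\theta=2K^*$. The product $\mathcal T$ of these factors consists of alternating horizontal and vertical layers.

A *free end* terminates with a horizontal layer and carries the state $|\mathrm f\rangle$, the sum of all configurations. A *wired end* terminates with a vertical layer and carries $|\mathrm w\rangle=|{+}\cdots{+}\rangle+|{-}\cdots{-}\rangle$. The partition function $Z$ is the matrix element of $\mathcal T$ between the end states.

The $P_i$ are the dual spins, with $P_0=P_n=1$ on even states. The dual model thus has plus sides, and duality exchanges free and wired ends.

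We insert a *source* at one end, replacing $|\mathrm f\rangle$ by $\sum_ib_i\sigma_i|\mathrm f\rangle$ or $|\mathrm w\rangle$ by $|\mathrm w'\rangle=\sigma_1|\mathrm w\rangle$. At any level of the product, let $\psi_p$ be the matrix element with $\gamma_p$ inserted, divided by $Z$. For a wired source, $|\psi_{2i}|$ and $|\psi_{2i+1}|$ are at most $\langle P_i\rangle\le1$. For a free source the bound is multiplied by $\sum|b_i|$.

Passing a bond changes only the pair $(u,v)=(\psi_p,\psi_{p+1})$:

$$u'=u\cosh\theta+\epsilon_pv\sinh\theta,\qquad v'=v\cosh\theta+\epsilon_pu\sinh\theta .\tag{10}$$

Hence $\sum_p\epsilon_p\psi_p\tilde\psi_p$ is conserved for any two solutions of (10). This is the conservation law behind Smirnov's primitive of the squared fermion [13]. To each bond we attach the weight

$$\Psi_e=u^2+v'^2=u'^2+v^2=\tfrac12(u^2+v^2+u'^2+v'^2).\tag{11}$$

Three arrangements are needed.

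**Case A: both ends free, with a source $b$ at the lower end.** Let $G_{ij}$ be the correlations within the lowest row. Let $\tilde G_{ij}$ be those between site $i$ of the lowest row and site $j$ of the highest. From (9),

$$\begin{aligned}&\text{below:}&&\psi_{2i-1}=a_i+b_i,\quad\psi_{2i}=a_i-b_i,\quad a_i=\textstyle\sum_j\operatorname{sgn}(j-i)G_{ij}b_j,\\&\text{above:}&&\psi_{2j-1}=-\psi_{2j}=\textstyle\sum_i\tilde G_{ij}b_i .\end{aligned}\tag{12}$$

The solutions of (10) with $\psi_{2j-1}=-\psi_{2j}$ at the upper end form an $n$-dimensional space. All of them are therefore of the form (12).

**Case B: $L$ rows, a wired lower end carrying the source, and a free upper end.** Let $m_j$ be the magnetizations of the highest row when the wired row is plus. Let $\mu_i=\langle P_i\rangle$ be the dual surface magnetizations at the lower end, with $\mu_0=\mu_n=1$. Then

$$\text{below: }\ \psi_{2i+1}=\mu_i,\ \ \psi_{2i}=-\mu_i;\qquad\text{above: }\ \psi_{2j-1}=-\psi_{2j}=m_j .\tag{13}$$

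**Case C: both ends wired, with the source at either end.**

### 2.3. Moments of the surface magnetization

In case B, let $b_i(y)=(\psi_{2i-1}-\psi_{2i})/2$ just above the $y$th vertical layer. Applying (12) to the free rectangle formed by rows $y,\dots,L$ gives

$$m_j=\sum_i\tilde G^{[y,L]}_{ij}\,b_i(y).\tag{14}$$

This is an exact counterpart of the Simon–Lieb inequality [14]. By (10) and (13), $b_i(1)=\hat\mu_i\tanh K_i$. Here $\hat\mu_i=(\mu_{i-1}+\mu_i)/2$, and $K_i$ is the bond to the wired row.

The sum $\sum_{p\le2k}\epsilon_p\psi_p^2$ is unchanged by a vertical layer. Evaluating it on both sides of the first layer, by (13) and (12), gives

$$1-\mu_k^2=4\sum_{i\le k<j}b_i(1)\,G_{ij}\,b_j(1).\tag{15}$$

Now let $n\to\infty$ in (14), with $y=1$. The bound (6) provides dominated convergence. By (7) and self-duality, each $\mu_i$ acquires the law of $m^{(L)}$. We obtain $m_0\le\sum_i\tilde G_{i0}\hat\mu_i$, where $m_0$ and $\tilde G$ increase with the couplings while $\hat\mu$ decreases.

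Put $\Phi_L=\sum_i\tilde G_{i0}$. For every non-negative increasing $X$, the Harris inequality gives $\overline{Xm_0}\le M_L\overline{X\Phi_L}$. Taking $X=1$, and then $X=m_0$ followed by $X=\Phi_L$, we find

$$\overline{\Phi_L}\ge1,\qquad A_L\le M_L^2\,\overline{\Phi_L^2}.\tag{16}$$

Apply the first inequality to a strip of $2L+1$ rows. Fixing the middle row to plus gives $\overline{\tilde G_{i0}}\le M_L^2$. By (6), the terms with $|i|>CL\ln L$ contribute at most $1/2$. Hence $1/2\le CM_L^2L\ln L$, which proves (5).

## 3. Sum rule

### 3.1. Sum-rule approach to boundary behaviour

Let the variables $x_e=\ln\sinh2K_e$ be independent, with densities $\rho_e$. Define the drifts

$$\delta_e(x)=\frac{d}{dx}\ln\frac{\rho_e(x)}{\rho_0(x)} .\tag{17}$$

In all our applications $|\delta_e|\le1/4$, and at the critical point $\delta_e=0$. Put $V=\sum_e\Psi_e\,\partial/\partial x_e$ and $D=\sum_e\rho_e^{-1}\partial(\rho_e\Psi_e)/\partial x_e$. The densities decay exponentially, and $\Psi_e$ and its derivatives are bounded. For smooth $X$ with bounded first derivatives, integration by parts therefore gives

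$$\overline{VX}=-\overline{DX},\qquad\text{in particular }\ \overline D=0 .\tag{18}$$

The special property of (2) is that, apart from the drifts, $D$ is a boundary quantity. As shown in the Appendix,

$$D=\sum_e\delta_e\Psi_e-\frac12\sum_{\rm rows}(\psi_1^2+\psi_{2n}^2)+D_{\rm lower}+D_{\rm upper},\tag{19}$$

where the second sum runs over the horizontal layers. The end terms are

$$\begin{aligned}&\text{free lower end, source }b:&&-\tfrac12\textstyle\sum a_i^2+\tfrac32\sum b_i^2+4\sum_{i<j}b_ib_jG_{ij},\\&\text{free upper end, no source:}&&-\tfrac12\textstyle\sum_j\psi_{2j}^2,\\&\text{wired end:}&&\tfrac12\textstyle\sum_{i<n}\psi_{2i}^2+\omega,\qquad|\omega|\le\tfrac32 .\end{aligned}\tag{20}$$

The Appendix also shows that in case B

$$Vm_j=m_j(1-m_j^2),\qquad V\mu_i=-\mu_i(1-\mu_i^2).\tag{21}$$

Finally, it shows that varying $x_e$ alone changes $\Psi_e$ by at most a factor 4. Consequently

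$$\overline{|\delta_e|\Psi_e}\ge\tfrac14\,\overline{|\delta_e|}\;\overline{\Psi_e}.\tag{22}$$

### 3.2. Results at the critical point

We start with case A. For a deterministic source $b\ge0$, the identity $\overline D=0$ implies

$$\sum_i\overline{a_i^2}+\sum_j\overline{\Big(\sum_i\tilde G_{ij}b_i\Big)^2}\le4\sum_{i,j}b_ib_j\overline{G_{ij}} .\tag{23}$$

Let $b$ be the indicator of $[1,l]$ and pass to the infinite strip. Put $\Gamma(l)=\sum_{i,j=1}^l\overline{G_{ij}}$. For $i>l$ we have $|a_i|=\sum_{j=1}^lG_{ij}$, so the Cauchy–Schwarz inequality and (23) give

$$\Gamma(2l)-2\Gamma(l)=2\sum_{i=l+1}^{2l}\overline{|a_i|}\le4\sqrt{l\,\Gamma(l)} .\tag{24}$$

Thus $\sqrt{\Gamma(l)/l}$ grows by at most 1 when $l$ doubles, and $\Gamma(2^k)\le2^k(k+1)^2$ for every width $L$. The left side of (24) is at least $2\sum_{j=1}^l j\,\overline{G_{0j}}$. Letting $L\to\infty$ proves the last inequality in (4).

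For finite $L$, put $\chi_L=\sum_j\overline{G_{0j}}$. Choose $L^2\le2^k<2L^2$ and bound the remaining tail by (6). Using also (23) with $b\equiv1$, we obtain

$$\chi_L\le C\ln^2L,\qquad\overline{\Phi_L^2}\le4\chi_L .\tag{25}$$

Next consider case B. By (13), (19) and (20), $D=D_0+D_1$, where

$$D_0=\tfrac12\sum_{i=1}^{n-1}\mu_i^2-\tfrac12\sum_{j=1}^n m_j^2,\qquad|D_1|\le L+2 .$$

Taking $X=D_0$ in (18) and using (21),

$$\overline{D^2}\le\sum\overline{\mu_i^2}+\sum\overline{m_j^2}+(L+2)\big(\overline{D^2}\big)^{1/2}.$$

Hence $\limsup_{n\to\infty}\overline{D^2}/n\le2A_L$.

Now take $X=\sum_ex_e$. It has mean zero and variance at most $CnL$, and $VX=\sum_e\Psi_e$. By (18) and Cauchy–Schwarz,

$$\limsup_{n\to\infty}\frac1n\sum_e\overline{\Psi_e}\le C\sqrt{LA_L}.\tag{26}$$

Sum (14) over $j$, and apply (23) to the reflected rectangle with $b\equiv1$. Since $b_i(y)^2\le\Psi_e$ for the vertical bond $e$ below site $(i,y)$,

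$$\Big(\sum_j\overline{m_j}\Big)^2\le4n\chi_L\sum_{e\,\in\,\text{vertical layer }y}\overline{\Psi_e}.$$

Averaging over $y=1,\dots,L$ and using (26) gives $M_L^2\le C\chi_L\sqrt{A_L/L}$. On the other hand, (16) and (25) give $A_L\le4\chi_LM_L^2$. Together these yield $A_L\le C\chi_L^4/L$. Taking $L=\lfloor r/(2\log_2r)\rfloor$ in (8), we conclude that for $L,r\ge2$

$$A_L\le C\,\frac{\ln^8L}{L},\qquad\overline{\Pi_r^2}\le C\,\frac{\ln^9r}{r}.\tag{27}$$

In particular $m_1=0$ almost surely at $t=0$, and by monotonicity also for $t<0$.

Surround two surface spins by disjoint boxes with plus boundaries. This gives $G_s(l)\le\big(\overline{\Pi_{\lfloor l/2\rfloor}}\big)^2$, which proves the first inequality in (4).

For the lower bound, use (15) with $n=2R$ and $L=k=R$. By (27), its left side has mean at least $1/2$ for large $R$. Also by (27), $\overline{\hat\mu_i^2}\le C\ln^9R/\min(i,2R+1-i)$. The Harris and Cauchy–Schwarz inequalities then give

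$$\frac12\le C\ln^9R\sum_{i\le R<j}\frac{G_s(j-i)}{\sqrt{i\,(2R+1-j)}}\le\frac{C\ln^9R}{R}\sum_{l\le2R}l\,G_s(l).$$

In the last step we used that the weights with $j-i=l$ sum to at most $Cl/R$. This completes the proof of (4).

### 3.3. Results in the ordered phase

Let $t>0$ be small and put $\lambda=|\ln t|$. The density of $K=(1+t)J$, relative to the critical density, and the corresponding drift are

$$\mathcal R=\frac1{1+t}\left[\frac{\sinh2K}{\sinh(2K/(1+t))}\right]^{1/2},\qquad\delta=\frac12\left[1-\frac{\tanh2K}{(1+t)\tanh(2K/(1+t))}\right].\tag{28}$$

We have $0\le\delta\le t/2$, and $\delta\ge ct$ for $K\ge1$. Hence $\overline\delta\ge ct$. For the dual couplings the drift has the opposite sign.

**Upper bound.** We change the disorder measure, in the manner of [15]. The ratio $\mathcal R$ has critical mean 1 and satisfies $|\ln\mathcal R|\le Ct(1+K)$. Since $K$ has an exponential tail, the critical mean of $\mathcal R^\lambda$ is at most $1+C\lambda^2t^2$.

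The variable $\Pi_r\le1$ depends on at most $Cr^2$ bonds. Hölder's inequality and (27) give

$$\overline{m_1^2}\le e^{C\lambda t^2r^2}\left(C\,r^{-1}\ln^9r\right)^{1-1/\lambda}.$$

The choice $r=\lfloor t^{-1}\lambda^{-1/2}\rfloor$ yields $\overline{m_1^2}\le Ct\lambda^{10}$.

**Lower bound on the second moment.** In case B, the sum $\sum_{p\le2j-1}\epsilon_p\psi_p^2$ equals 1 at the lower end and $m_j^2$ at the upper end. It changes only at the vertical bonds of column $j$, and by at most $\Psi_e$ at each of them. Thus $\overline D=0$ and (22) imply

$$\tfrac12\sum_j\overline{m_j^2}+L+2\ge ct\sum_e\overline{\Psi_e}\ge ct\sum_j\big(1-\overline{m_j^2}\big).$$

Let $n\to\infty$, use $m^{(L)}\le\Pi_L$, and let $L\to\infty$. This gives $\overline{m_1^2}\ge ct$.

**Lower bound on the mean.** We show that the dual model decorrelates on a scale $t^{-1}\lambda^{11}$, and then apply (5) on that scale.

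*First step.* Take case C with the dual couplings $((1+t)J)^*$ and with the wired rows at distance $3L$. Let $\kappa$ be the correlation between these rows. Raise every coupling to its critical value $J^*$, except for the vertical bonds of the middle $L$ layers. This increases $\kappa$. The remaining drifts are non-positive, with $\overline{|\delta_e|}\ge ct$.

Let $\psi$ and $\tilde\psi$ be the fields with the source at the upper and the lower end, respectively. At the lower end, $\psi_1=\psi_{2n}=\kappa$ and $\tilde\psi_1=-\tilde\psi_{2n}=1$. The other components cancel in pairs in the conserved form, so $\sum_p\epsilon_p\psi_p\tilde\psi_p=2\kappa$ at every level. By (11), every vertical layer therefore satisfies $\sum_e(\Psi_e+\tilde\Psi_e)\ge4\kappa$.

At either end and for either field, $|\psi_{2i}|\le\langle P_i\rangle$. Near the ends the couplings are critical, so $\langle P_i\rangle$ is bounded by a critical copy of $\Pi_r$ with $r=\min(i,n-i,L)$. Apply $\overline D=0$ to both fields. With (20), (22) and (27), this gives

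$$\overline\kappa\le\frac C{tL}\left(\ln^{10}L+\frac nL\ln^9L\right).\tag{29}$$

*Second step.* Choose $k=\lceil30\lambda\rceil$, $L=\lceil C_0t^{-1}\lambda^{10}\rceil$ and $R=3kL$. For large fixed $C_0$, (29) with $n=2R-1$ gives $\overline\kappa\le1/2$.

Consider the dual model in the square $[-R,R]^2$ with plus boundary. By GHS, its central magnetization is at most the sum of four magnetizations, each with a single plus side. Wiring every $(3L)$th line parallel to that side bounds each of them by a product of $k$ independent copies of $\kappa$. Therefore

$$\overline{\langle s_0\rangle^{+}_{\rm dual}}\le4\cdot2^{-k}\le t^{20}.\tag{30}$$

*Third step.* Let $\mathbb P$ be the random-cluster measure of the plus state on the half-plane, so that $m_1=\mathbb P((0,1)\leftrightarrow\infty)$. We use its Markov property and its monotonicity in the couplings and boundary conditions [16].

Suppose that a dual-open path stays above height $2R$ and reaches distance $j(2R+1)$ from its starting point $z_1$. Let $z_{i+1}$ be the site following the last visit of the path to $z_i+[-2R,2R]^2$. The boxes $z_i+[-R,R]^2$, $i\le j$, are disjoint, and in each of them the centre is connected to the boundary.

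Conditionally on the edges outside a box, this connection has probability at most the plus magnetization of that box. These magnetizations are independent and obey (30). There are at most $CR$ choices for each successive $z_i$. For given $z_1$, the averaged probability of such a path is therefore at most $(CRt^{20})^j\le t^{10j}$.

Put $H=10R$ and $n=\lceil2H\log_2H\rceil$. Let $\mathcal A$ be the increasing event that both of the following exist:

* an open left–right crossing of $[-n,n]\times[5R,10R]$;
* an infinite open path in the cone $\{|x|\le y,\ y\ge5R\}$, starting from its lower side.

If $\mathcal A$ fails, a dual path crosses the rectangle vertically or the cone horizontally. Summing over its starting point gives

$$1-\overline{\mathbb P(\mathcal A)}\le Cn\,t^{20}+C\sum_{y\ge5R}t^{10\lfloor y/(2R+1)\rfloor}\le\tfrac12 .$$

On $\mathcal A$, the highest open crossing is connected to infinity without using the region beneath it in $|x|\le n$. Condition on that crossing and on all edges outside this region. Then $(0,1)$ is connected to the crossing with probability at least $m^0$. Here $m^0$ is the magnetization at $(0,1)$ in $[-n,n]\times[1,H]$, with free sides and a plus row above. Hence $m_1\ge\mathbb P(\mathcal A)\,m^0$.

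Both factors increase with the couplings, and $m^0$ is at least its value at $t=0$. The Harris inequality, (7) and (5) give

$$\overline{m_1}\ge\tfrac12\big(M_H-4H^{-2}\big)\ge c\,(H\ln H)^{-1/2}.$$

Since $H\le Ct^{-1}\lambda^{11}$, we obtain $\overline{m_1}\ge c\,t^{1/2}\lambda^{-6}$. This completes the proof of (3).

## 4. Summary

For the distribution (2), the averaged surface magnetization has the exponent $\beta_1=1/2$ of the perfect model, with at most logarithmic corrections. By Hölder's inequality, (3) also gives $\overline{m_1^q}=t^{q/2+o(1)}$ for every $0<q\le2$. By (4), the only possible decay exponent of the averaged surface correlations is $\eta_\parallel=1$. Of the two interpretations left open in [5], a change of these exponents by the disorder is thus excluded for this model.

The two-sided bounds concern one distribution and the (10) surface. For the two-valued couplings of [5] we have proved only (5), which says that the surface magnetization has scaling dimension at most $1/2$ at every dilution. The powers of the logarithms in (3) and (4) are presumably not optimal, and the lower bound on $G_s$ holds in summed form.

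We have not proved the conjectured factor $(\ln l)^{1/2}$. If $G_s(l)\sim l^{-1}(\ln l)^a$ for the law (2), then (4) requires $-9\le a\le1$, which is consistent with the conjecture.

## Appendix

We derive (19)–(22). Fix a bond $e$ acting on the components $p$ and $p+1$, and write $\epsilon=\epsilon_p$. Then

$$\sinh\theta=e^{-\epsilon x_e},\qquad\frac{\partial}{\partial x_e}=-\epsilon\tanh\theta\,\frac{\partial}{\partial\theta},\qquad h_p\gamma_p=-\epsilon\gamma_{p+1},\qquad h_p\gamma_{p+1}=-\epsilon\gamma_p .$$

Let $\alpha$ and $\beta$ be the values of $Zu$ and $Zv$ at $\theta=0$. Expanding $g_e=\cosh\frac\theta2+h_p\sinh\frac\theta2$ gives

$$Zu=\alpha\cosh\tfrac\theta2-\epsilon\beta\sinh\tfrac\theta2,\qquad Zv'=\beta\cosh\tfrac\theta2+\epsilon\alpha\sinh\tfrac\theta2 ,$$

so that

$$\Psi_e=(\alpha^2+\beta^2)\cosh\theta\,/Z^2.\tag{A1}$$

Moreover, $Z\propto\cosh\frac\theta2+\vartheta\sinh\frac\theta2$. Here $\vartheta$ is a spin correlation of the model or of its dual, and lies in $[0,1]$. The ratio $\cosh\theta/(\cosh\frac\theta2+\vartheta\sinh\frac\theta2)^2$ lies in $[1/2,2]$, which proves (22).

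For the density $\rho_0$, differentiation gives $\partial_{x_e}\ln(\rho_0\cosh\theta)=-\epsilon/2$. By (A1), therefore,

$$D=\sum_e\big(\delta_e-\tfrac12\epsilon_{p(e)}\big)\Psi_e-2V\ln Z .\tag{A2}$$

By (11), the weights in a vertical layer sum to the mean of $|\psi|^2=\sum_p\psi_p^2$ on its two sides. In a horizontal layer they sum to the same mean less $\psi_1^2+\psi_{2n}^2$. The sum $-\frac12\sum_e\epsilon_{p(e)}\Psi_e$ thus telescopes. It leaves the side term of (19), together with $+\frac14|\psi|^2$ at a free end and $-\frac14|\psi|^2$ at a wired end.

To evaluate $V\ln Z$, regard the $\psi_p$ as numbers and define

$$N(\psi)=\sum_{p<q}\epsilon_p\epsilon_q\psi_p\psi_q\,\gamma_p\gamma_q .$$

Equation (10) implies

$$(u'\gamma_p-v'\gamma_{p+1})\,g_e=g_e\,(u\gamma_p-v\gamma_{p+1}),\qquad uv-u'v'=-\epsilon\Psi_e\tanh\theta=V\theta .$$

All terms of $N$ therefore pass through $g_e$, except for $-uv\,h_p$. This gives $N(\psi')g_e-g_eN(\psi)=(V\theta)h_pg_e=2Vg_e$. Summing over the bonds,

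$$2V\mathcal T=N_{\rm upper}\mathcal T-\mathcal TN_{\rm lower}.\tag{A3}$$

Consequently $D_{\rm lower}=\pm\frac14|\psi|^2+\langle N_{\rm lower}\rangle$ and $D_{\rm upper}=\pm\frac14|\psi|^2-\langle N_{\rm upper}\rangle$, with the plus sign at a free end. The expectations are taken without the source.

**Free ends.** Put $\xi_i=\psi_{2i-1}\gamma_{2i-1}-\psi_{2i}\gamma_{2i}$. Then

$$N=\sum_{i<j}\xi_i\xi_j-\sum_i\psi_{2i-1}\psi_{2i}\tau_i .$$

At the lower end, $\xi_i\xi_j|\mathrm f\rangle=4b_ib_j\sigma_i\sigma_j|\mathrm f\rangle$ for $i<j$. Hence

$$\langle N\rangle=4\sum_{i<j}b_ib_jG_{ij}-\sum_i(a_i^2-b_i^2),\qquad|\psi|^2=2\sum_i(a_i^2+b_i^2).$$

At the upper end, $\xi_i$ annihilates every bra with $\tau_i=1$, so $\langle N\rangle=\sum_j\psi_{2j}^2$. These expressions give the first two lines of (20).

**Wired ends.** Put $\zeta_i=\psi_{2i+1}\gamma_{2i+1}-\psi_{2i}\gamma_{2i}$ for $1\le i<n$. Then

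$$N=\sum_{i<j}\zeta_i\zeta_j+(\psi_1\gamma_1+\psi_{2n}\gamma_{2n})\sum_i\zeta_i-\sum_{i<n}\psi_{2i}\psi_{2i+1}h_{2i}-\psi_1\psi_{2n}\gamma_1\gamma_{2n}.$$

Kets with $h_{2i}=1$ are annihilated by $\gamma_{2i}+\gamma_{2i+1}$, and such bras by $\gamma_{2i}-\gamma_{2i+1}$. Thus $\psi_{2i}=-\psi_{2i+1}$ at a lower end and $\psi_{2i}=\psi_{2i+1}$ at an upper end. In both cases $\zeta_i$ annihilates those states.

Also, $\gamma_1\gamma_{2n}=1$ on $|\mathrm w\rangle$. Hence $\langle N\rangle=\pm\sum_{i<n}\psi_{2i}^2-\psi_1\psi_{2n}$, with the plus sign at the lower end. Since $|\psi_1|,|\psi_{2n}|\le1$, the last line of (20) follows.

**Derivation of (21).** In case B,

$$m_jZ=\langle\mathrm f|\sigma_j\mathcal T|\mathrm w'\rangle,\qquad\mu_iZ=\langle\mathrm f|\mathcal TP_i|\mathrm w\rangle .$$

Let $N_{\rm f}$ and $N_{\rm w}$ be the eigenvalues of $N$ on $\langle\mathrm f|$ and $|\mathrm w\rangle$. The two decompositions above give

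$$\langle\mathrm f|\sigma_jN=(N_{\rm f}-2m_j^2)\langle\mathrm f|\sigma_j,\qquad N|\mathrm w'\rangle=(N_{\rm w}-2)|\mathrm w'\rangle,$$

$$NP_i|\mathrm w\rangle=(N_{\rm w}-2\mu_i^2-2)P_i|\mathrm w\rangle+4\mu_i|\mathrm w\rangle .$$

The last term arises from $\zeta_iP_i|\mathrm w\rangle=2\mu_i|\mathrm w'\rangle$ and $(\gamma_1-\gamma_{2n})|\mathrm w'\rangle=2|\mathrm w\rangle$. Inserting these relations in (A3) yields $V\ln m_j=1-m_j^2$ and $V\ln\mu_i=-(1-\mu_i^2)$, which is (21).
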